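# Classification of Solutions and Equilibria for Ergodic Linear-Quadratic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$-person stochastic differential games with linear dynamics and long-time-average quadratic costs, together with their system of Hamilton–Jacobi–Bellman (HJB) and Kolmogorov–Fokker–Planck (KFP) equations. When control and noise act in the same directions, we prove that every classical solution is quadratic-Gaussian, with no growth, sign or monotonicity assumption. This covers the model of Bardi and Priuli as well as hypoelliptic dynamics. A spectral condition and a rank condition are together necessary and sufficient for the existence of a solution, and also of a Nash equilibrium. The Sylvester equation of the earlier theory is not needed. The solution is unique exactly when an explicit matrix is invertible, and the equilibrium is essentially unique exactly when that matrix has no imaginary eigenvalue. We also classify the mean-field solutions and obtain a rate for the large population limit.

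## 1. Introduction

Let the states of $N$ players evolve in $\mathbb R^d$ according to
$$dX^i_t=(A^iX^i_t-B^i\alpha^i_t)\,dt+\sigma^i dW^i_t,\qquad X^i_0=x^i,\qquad i=1,\dots,N.\tag{1}$$
Here $A^i,B^i,\sigma^i$ are constant matrices, the $W^i$ are independent standard Brownian motions, and the control $\alpha^i$ may depend only on $W^i$. Player $i$ minimizes $J^i=\liminf_{T\to\infty}J^i_T$, where
$$J^i_T=\frac1T\,\mathbb E\int_0^T\Big[\tfrac12(\alpha^i_t)^TR^i\alpha^i_t+F^i(X_t)\Big]dt,\qquad F^i(X)=(X-\overline X_i)^TQ^i(X-\overline X_i).\tag{2}$$
The matrix $R^i$ is positive definite, $Q^i$ is symmetric with $d\times d$ blocks $Q^i_{jk}$, and $\overline X_i=(\overline X_i^1,\dots,\overline X_i^N)\in\mathbb R^{Nd}$.

Bardi and Priuli [2] studied this game for $B^i=\mathrm I_d$, $\sigma^i$ invertible and $Q^i_{ii}>0$, through the HJB–KFP system of Lasry and Lions [10]. Their main theorem concerns solutions with quadratic value functions and Gaussian densities. It gives existence under a rank condition and a compatibility condition between a Riccati and a Sylvester equation, and it characterizes uniqueness within that class. We address two questions:

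1. What are all the solutions of the HJB–KFP system, for arbitrary symmetric $Q^i$?
2. When does the game have a Nash equilibrium, affine or not, and when is it unique?

For $B^i=\mathrm I_d$ and $\sigma^i$ invertible, the answers involve only the block matrix $\mathcal B(\omega)$ and the vector $r$ given by
$$\mathcal B_{ij}(\omega)=Q^i_{ij}+\frac{\delta_{ij}}2(A^i-\mathrm i\omega)^*R^i(A^i-\mathrm i\omega),\quad\omega\in\mathbb R,\qquad r^i=\sum_{j=1}^NQ^i_{ij}\overline X_i^j.\tag{3}$$

- Every classical solution is quadratic-Gaussian. Nothing is assumed about its behaviour at infinity, except that the equations make sense.
- A solution exists if and only if $\mathcal B_{ii}(\omega)>0$ for all $i,\omega$ and $r\in\operatorname{Im}\mathcal B(0)$. The same condition is equivalent to the existence of a Nash equilibrium.
- In that case the solution is unique if and only if $\det\mathcal B(0)\neq0$.
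- The equilibrium is then unique, among those with convergent average costs and up to changes of zero mean square, if and only if $\det\mathcal B(\omega)\ne0$ for every $\omega$.

Under the hypotheses of [2], existence is therefore equivalent to the rank condition alone. This also corrects [2, Theorem 1], where the Sylvester equation is stated to be necessary; see Section 6.1.

We prove these results for general $B^i$, under a hypoellipticity assumption. If $\operatorname{Im}B^i=\operatorname{Im}\sigma^i$, as in the control of acceleration, the solutions are again unrestricted. If the noise acts in more directions than the control, we classify the solutions of finite energy and show that this restriction cannot be dropped in general. For the mean-field system we settle two questions raised in [2, Section 5]: whether there are other solutions, which is answered there under monotonicity and growth conditions, and the rate of convergence.

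The case $d=1$ goes back to Bardi [1], and singular limits are studied in [15]. The recent papers [4, 5] take their description of the ergodic game from [2]. Closed-loop games, which lead to a different system, are treated in [16]. For one player, sufficient conditions for solvability with indefinite weights are given in [14].

The closest work on the PDE side is by Kaise and Sheu [9]; see also [8]. For a uniformly elliptic Bellman equation with coercive quadratic Hamiltonian and a suitable Lyapunov function, they show that only one solution generates an ergodic diffusion. Combined with Riccati theory, this gives the quadratic form of the value function when $B^i=\mathrm I_d$ and the positivity of $\mathcal B_{ii}(\omega)$ is known beforehand. We assume neither this positivity nor ellipticity. We take three copies of the equations and show that the resulting solution is invariant under rotations mixing the copies. The idea of recognizing Gaussians by such an invariance is borrowed from Lieb [13] and Geng and Nair [6]. Frequency inequalities are classical in optimal control [17], our computation of best replies follows the tracking method of [7, 12], and periodic solutions of other mean-field games are constructed in [3].

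Section 2 collects definitions and standard tools. Section 3 classifies the solutions and Section 4 the equilibria. Section 5 treats the large population limit, and Section 6 contains examples. Statements of [2] are quoted from its arXiv version.

## 2. Preliminaries

We write $|\xi|_M^2=\xi^TM\xi$. A matrix is *stable* if its eigenvalues have negative real part, and *hyperbolic* if none of them lies in $\mathrm i\mathbb R$. Set
$$\nu^i=\tfrac12\sigma^i(\sigma^i)^T,\qquad G^i=B^i(R^i)^{-1}(B^i)^T.$$
Throughout the paper we assume the following.

**(H)** For each $i$, $R^i$ is symmetric positive definite, $Q^i$ is symmetric, $\operatorname{Im}B^i\subset\operatorname{Im}\sigma^i$, and the pair $(A^i,\sigma^i)$ is controllable.

The last two requirements are automatic if $\sigma^i$ is invertible. They imply that $(A^i-B^iK,\sigma^i)$ is controllable for every matrix $K$.

### 2.1 Admissible strategies

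We call a process $Y$, possibly deterministic, *tame* if
$$\int_0^T\mathbb E|Y_t|^2dt=O(T)\qquad\text{and}\qquad\int_T^{T+1}\mathbb E|Y_t|^2dt=o(T),$$
and *negligible* if $\int_0^T\mathbb E|Y_t|^2dt=o(T)$. Its *time average* is $\lim_T\frac1T\int_0^T\mathbb EY_t\,dt$, when this limit exists.

**Definition 2.1.** A strategy $\alpha^i$ is *admissible* if it is progressively measurable for the filtration of $W^i$, $\mathbb E\int_0^T|\alpha^i_t|^2dt<\infty$ for all $T$, and $X^i$ is tame and has a time average. A *Nash equilibrium* is an admissible profile with finite costs in which no player can lower his cost by an admissible deviation. A profile is *regular* if each $J^i_T$ has a finite limit.

This class contains the ergodic strategies of [2]. Regularity is natural in uniqueness statements, because the lower limit $J^i$ ignores what happens on sparse time scales.

**Lemma 2.1.**

(i) *Let $|k(t)|\le Ce^{-a|t|}$ with $a>0$, let $Y$ be tame, and put $(k*Y)_t=\int_0^\infty k(t-s)Y_s\,ds$. Then $k*Y$ is tame and $\mathbb E|(k*Y)_T|^2=o(T)$. If $Y$ is negligible, or has a time average, the same holds for $k*Y$.*

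(ii) *If $M$ is hyperbolic, $Y$ is tame and $\dot Y-MY$ is negligible, then $Y$ is negligible.*

(iii) *For an admissible profile, suppose that $T_n\to\infty$ and $J^i_{T_n}$ is bounded above. Then $\mathbb E\int_0^{T_n}|\alpha^i_t|^2dt=O(T_n)$ and $\mathbb E|X^i_{T_n}|^2=o(T_n)$.*

*Proof.* Part (i) follows from the bound $\mathbb E|(k*Y)_t|^2\le C\int_0^\infty e^{-a|t-s|}\mathbb E|Y_s|^2ds$, Fubini's theorem and dominated convergence.

For (ii), let $k$ be the exponentially decaying Green function of $\frac d{dt}-M$. Then $Y-k*(\dot Y-MY)$ is a tame solution of the homogeneous equation, so it decays exponentially.

In (iii), the first bound holds because all states are tame. Apply Itô's formula to $|X^i|^2$ on $[s,T]$ and integrate over $s\in[T-1,T]$. With $y_T=\int_{T-1}^T\mathbb E|X^i_t|^2dt=o(T)$, this gives
$$\mathbb E|X^i_T|^2\le C(1+y_T)+C\,y_T^{1/2}\Big(\mathbb E\int_0^T|\alpha^i_t|^2dt\Big)^{1/2}.\qquad\diamond$$

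### 2.2 Riccati and Lyapunov equations

We use two classical facts; see [18, Sections 3.8 and 13.2].

**Proposition 2.1.** (i) *Let $Q$ be symmetric and $G=BR^{-1}B^T$ with $R>0$. The equation*
$$A^T\Lambda+\Lambda A-\Lambda G\Lambda+2Q=0\tag{4}$$
*has a symmetric solution with $A-G\Lambda$ stable if and only if $(A,B)$ is stabilizable and $\begin{pmatrix}A&-G\\-2Q&-A^T\end{pmatrix}$ is hyperbolic. This solution is unique, and is called stabilizing.*

(ii) *Let $(\Gamma,\sigma)$ be controllable and $\nu=\frac12\sigma\sigma^T$. The equation*
$$\Gamma V+V\Gamma^T+2\nu=0\tag{5}$$
*has a solution $V\ge0$ if and only if $\Gamma$ is stable. In that case its only solution is $V=2\int_0^\infty e^{t\Gamma}\nu e^{t\Gamma^T}dt>0$.*

### 2.3 The HJB and KFP equations

The system associated with the game is, for $i=1,\dots,N$,
$$\begin{cases}-\operatorname{tr}(\nu^iD^2v^i)+\frac12|\nabla v^i|^2_{G^i}-\nabla v^i\cdot A^ix+\lambda^i=f^i(x),\\[2pt]
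-\operatorname{tr}(\nu^iD^2m^i)-\operatorname{div}\big(m^i(G^i\nabla v^i-A^ix)\big)=0,\\[2pt]
\int_{\mathbb R^d}m^i\,dx=1,\qquad m^i>0,\end{cases}\tag{6}$$
where
$$f^i(x)=\int F^i(\xi^1,\dots,\xi^{i-1},x,\xi^{i+1},\dots,\xi^N)\prod_{j\ne i}dm^j(\xi^j).$$
A *solution* consists of functions $v^i\in C^2(\mathbb R^d)$, taken modulo constants, numbers $\lambda^i$, and densities $m^i$ for which these integrals converge absolutely. The KFP equation need only hold in the sense of distributions. Each $f^i$ is then a polynomial of the form $|x|^2_{Q^i_{ii}}$ plus an affine function.

If some player cannot act in all the directions of his noise, we impose a finite energy condition:

**(F)** $\int(|x|^2+|\nabla v^i|^2)\,dm^i<\infty$ for each $i$ such that $\operatorname{Im}B^i\ne\operatorname{Im}\sigma^i$.

This condition is void in the model of [2].

## 3. $N$-person game

Let $\mathbf A=\operatorname{diag}(A^i)$ and $\mathbf G=\operatorname{diag}(G^i)$, and let $\mathbf Q$ be the matrix whose $(i,j)$ block is $Q^i_{ij}$. With $r$ as in (3), define
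$$\mathcal H^i=\begin{pmatrix}A^i&-G^i\\-2Q^i_{ii}&-(A^i)^T\end{pmatrix},\qquad\mathcal H=\begin{pmatrix}\mathbf A&-\mathbf G\\-2\mathbf Q&-\mathbf A^T\end{pmatrix},\qquad\mathbf c=\begin{pmatrix}0\\2r\end{pmatrix}.$$
The existence condition **(E)** consists of two parts, and **(U)** is the uniqueness condition.

**(E1)** For each $i$, $(A^i,B^i)$ is stabilizable and $\mathcal H^i$ is hyperbolic.

**(E2)** $\mathbf c\in\operatorname{Im}\mathcal H$.

**(U)** $\mathcal H$ is invertible.

Under (E1), let $\Lambda^i$ be the stabilizing solution of (4) for $(A^i,G^i,Q^i_{ii})$. Put $\Gamma^i=A^i-G^i\Lambda^i$, and let $V^i$ solve (5) for $(\Gamma^i,\nu^i)$.

**Theorem 1.** *Assume* (H). *The system* (6) *has a solution satisfying* (F) *if and only if* (E) *holds. These solutions then correspond bijectively to the vectors $z=(\mu,p)\in\mathbb R^{Nd}\times\mathbb R^{Nd}$ with $\mathcal Hz+\mathbf c=0$, through*
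$$\begin{gathered}v^i(x)=\tfrac12|x-\mu^i|^2_{\Lambda^i}+p^i\cdot x,\qquad m^i=\mathcal N(\mu^i,V^i),\\
\lambda^i=F^i(\mu)+\sum_{j\ne i}\operatorname{tr}(Q^i_{jj}V^j)+\operatorname{tr}(\nu^i\Lambda^i)+\tfrac12|p^i|^2_{G^i}.\end{gathered}\tag{7}$$
*In particular, there is exactly one if and only if* (E) *and* (U) *hold. If $\operatorname{Im}B^i=\operatorname{Im}\sigma^i$ for all $i$, these statements describe all solutions of* (6).

The main part of the proof is a Liouville theorem for a single pair of equations, in which we omit the index $i$.

**Proposition 3.1.** *Let $(v,m,\lambda)$ satisfy the three lines of* (6), *with $f$ any polynomial of degree at most two. Assume* (H) *and either*

(a) $\operatorname{Im}B=\operatorname{Im}\sigma$, *or*

(b) $\int(|x|^2+|\nabla v|^2)\,dm<\infty$.

*Then $\nabla v(x)=\Lambda x+\rho$ for a symmetric matrix $\Lambda$ and a vector $\rho$. Moreover, $\Gamma=A-G\Lambda$ is stable and $m=\mathcal N(\Gamma^{-1}G\rho,V)$, where $V$ solves* (5).

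*Proof.* Steps 1 and 2 establish a comparison property in case (a). Steps 3 and 4 show that $v$ is quadratic in both cases, and Step 5 identifies $m$. Put
$$L_0=\operatorname{tr}(\nu D^2)+Ax\cdot\nabla,\qquad L=L_0-G\nabla v\cdot\nabla.$$
The two equations become
$$L_0v=\tfrac12|\nabla v|_G^2+\lambda-f,\qquad\int L\zeta\,dm=0\quad\text{for all }\zeta\in C^2_c.\tag{8}$$
If $\tilde v\in C^2$ solves the first equation with the same $\lambda$, subtraction shows that $u=\tilde v-v$ satisfies
$$Lu=\tfrac12|\nabla u|_G^2.\tag{9}$$
The constants $C$ below may depend on the data and on the solution.

**Step 1.** *In case* (a), $v(x)\ge-C(1+|x|^2)$.

Since $G$ and $\nu$ have the same range, there are $0<\varepsilon<\kappa$ with $2\varepsilon\nu\le G\le2\kappa\nu$. By (8),
$$L_0e^{-sv}=s\big(f-\lambda+s|\nabla v|_\nu^2-\tfrac12|\nabla v|_G^2\big)e^{-sv}.$$
Hence $\phi=e^{-\varepsilon v}$ and $\psi=e^{-\kappa v}$ satisfy
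$$L_0\phi\le\varepsilon(f-\lambda)\phi,\qquad L_0\psi\ge\kappa(f-\lambda)\psi,$$
and $\phi=\psi^\gamma$ with $\gamma=\varepsilon/\kappa\in(0,1)$.

Let $dY_t=AY_t\,dt+\sigma dW_t$, with deterministic initial point. By controllability, the covariance of $Y_t$ is positive definite for $t>0$. Its determinant is analytic in $t$, so for some $k>0$ the density of $Y_t$ is at most $Ct^{-k}$ for $0<t\le1$.

First take $Y_0=0$. The process $\phi(Y_t)\exp\big(-\varepsilon\int_0^t(f-\lambda)(Y_s)ds\big)$ is a nonnegative local supermartingale, hence a supermartingale. Conditionally on $Y_1=y$, the variable $Y_s$ is Gaussian with mean linear in $y$ and bounded covariance, uniformly in $s\in[0,1]$. The conditional Jensen inequality therefore gives
$$\phi(0)\ge\int\phi(y)e^{-C(1+|y|^2)}dy.$$
Consequently
$$I_\ell:=\int_{|y|\le\ell+1}\phi\,dy\le e^{C\ell^2}\qquad\text{for }\ell\ge1.$$

We now turn this into a pointwise bound. Let $M(s)=\max_{|x|\le s}\psi(x)$, and take $\ell\le s<s+\delta\le\ell+1$. Start $Y$ at a point $x$ with $|x|\le s$, and let $\tau$ be its exit time from the ball of radius $\delta$ about $x$. In that ball,
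$$L_0\psi\ge-C\ell^2\psi,\qquad L_0|\cdot-x|^2\le C\ell.$$
Choose $t=c_0\delta^2/\ell^2$ with $c_0>0$ a small constant. Dynkin's formula gives $\psi(x)\le2\,\mathbb E\psi(Y_{t\wedge\tau})$ and $\mathbb P(\tau\le t)\le1/8$. Splitting according to whether $\tau\le t$, we obtain
$$\psi(x)\le\tfrac14M(s+\delta)+Ct^{-k}M(s+\delta)^{1-\gamma}I_\ell.$$
By Young's inequality, with $a=2k/\gamma$,
$$M(s)\le\tfrac12M(s+\delta)+C(\ell/\delta)^aI_\ell^{1/\gamma}.$$
Iterate from $s=\ell$ with steps $\delta_j=(1-\beta)\beta^j$, $j\ge0$, where $\beta\in(0,1)$ and $\beta^a>1/2$. Since $M(\ell+1)<\infty$, we get $M(\ell)\le C\ell^aI_\ell^{1/\gamma}\le e^{C\ell^2}$. This proves the claim.

**Step 2.** *In case* (a), *every $C^2$ solution of* (9) *satisfies $\sigma^T\nabla u=0$.*

By Step 1, for $K$ large the function $\Phi=v+K(1+|x|^2)$ is at least $1+|x|^2$. Since $Lv=\lambda-f-\frac12|\nabla v|_G^2$,
$$L\Phi\le C(1+|x|^2)-\tfrac12|\nabla v|_G^2-2Kx\cdot G\nabla v\le C'(1+|x|^2).$$
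Thus $L\log\Phi\le C'$. Define
$$\eta_n=\big(1-\tfrac1n\log\Phi\big)_+^3.$$
Then $\eta_n\in C_c^2$, $0\le\eta_n\le1$ and $\eta_n\to1$ pointwise. The function $(1-s)_+^3$ is convex and nonincreasing, so $L\eta_n\ge-C/n$.

By (8), $\int L\eta_n\,dm=0$, and hence $\int|L\eta_n|\,dm\le C/n$. Also $L\eta_n^2=2\eta_nL\eta_n+2|\nabla\eta_n|_\nu^2$ has integral zero. Therefore
$$\int\big(|\nabla\eta_n|_\nu^2+|L\eta_n^2|\big)dm\le C/n.\tag{10}$$

From (9) we have $Lu\ge\varepsilon|\nabla u|_\nu^2$. It follows that the bounded function $h=\arctan(\varepsilon u/2)$ satisfies $Lh\ge|\nabla h|_\nu^2$. Taking $\zeta=\eta_n^2h$ in (8) yields
$$\int\eta_n^2|\nabla h|_\nu^2\,dm\le\int\big(4\eta_n|\nabla\eta_n|_\nu|\nabla h|_\nu+2|L\eta_n^2|\big)dm.$$
By Young's inequality and (10), the left side is at most $C/n$. Since $m>0$, letting $n\to\infty$ proves the claim.

**Step 3.** *Three copies of the equations.*

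For $\mathbf x=(x_1,x_2,x_3)\in\mathbb R^{3d}$ put
$$U(\mathbf x)=v(x_1)+v(x_2)+v(x_3),\qquad\mathbf m=m\otimes m\otimes m.$$
Then $(U,\mathbf m,3\lambda)$ solves (8) in $\mathbb R^{3d}$, with each coefficient matrix $M$ replaced by $\mathrm I_3\otimes M$ and $f$ replaced by $\sum_kf(x_k)$. The hypotheses of the proposition are inherited. In this step and the next, $A,G,\sigma,\nu,L$ refer to the tripled system.

Let
$$Z\mathbf x=(x_2-x_3,\;x_3-x_1,\;x_1-x_2),\qquad O_\theta=e^{\theta Z}.$$
The map $O_\theta$ is orthogonal, commutes with every $\mathrm I_3\otimes M$, and preserves $x_1+x_2+x_3$. So it preserves $\sum_kf(x_k)$, and $U\circ O_\theta$ solves the same HJB equation as $U$. Thus $u_\theta=U\circ O_\theta-U$ satisfies (9).

Consider the $C^1$ function
$$w=Z\mathbf x\cdot\nabla U=(x_2-x_3)\cdot\nabla v(x_1)+(x_3-x_1)\cdot\nabla v(x_2)+(x_1-x_2)\cdot\nabla v(x_3).$$
The $C^2$ functions $w_\theta=u_\theta/\theta=\frac1\theta\int_0^\theta w\circ O_s\,ds$ satisfy, as $\theta\to0$,
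$$w_\theta\to w\ \text{ in }C^1_{\rm loc},\qquad Lw_\theta=\tfrac\theta2|\nabla w_\theta|_G^2\to0\ \text{ locally uniformly}.\tag{11}$$

We claim that $\sigma^T\nabla w=0$. In case (a) this follows from Step 2, applied to $u_\theta$.

In case (b), each term of $w$ is a product of square integrable functions of different variables. Hence $w\in L^2(\mathbf m)$. The drift $b=A\mathbf x-G\nabla U$ is in $L^2(\mathbf m)$ as well. Let $\Psi(s)=\int_0^s\arctan t\,dt$, so that
$$0\le\Psi(s)\le2|s|,\qquad|\Psi'|\le2,\qquad\Psi''(s)=(1+s^2)^{-1}.$$
Let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty$ is nonnegative and equals $1$ near the origin. Take $\zeta=\chi_n^2\Psi(w_\theta)$ in (8) and let $\theta\to0$ using (11). We get
$$\int\chi_n^2\frac{|\nabla w|_\nu^2}{1+w^2}\,d\mathbf m\le\int\big(8\chi_n|\nabla\chi_n|_\nu|\nabla w|_\nu+2|w||L\chi_n^2|\big)d\mathbf m.$$
By Young's inequality, the left side is at most
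$$\frac Cn\int\big(1+w^2+|w||b|\big)d\mathbf m.$$
This tends to zero, so the claim holds in case (b) too.

**Step 4.** *The function $v$ is quadratic.*

By Step 3 and (H), $\nu\nabla w=0$ and $G\nabla w=0$. Passing to the limit in (11) in the sense of distributions gives
$$A\mathbf x\cdot\nabla w=0.$$
Let $\mathcal E$ be the space of vectors $e$ with $e\cdot\nabla w\equiv0$. It contains $\operatorname{Im}\sigma$. If $e\in\mathcal E$, then $\nabla w(\mathbf x+e)=\nabla w(\mathbf x)$. Subtracting the displayed equation at $\mathbf x$ from the one at $\mathbf x+e$ shows that $Ae\in\mathcal E$. By controllability $\mathcal E=\mathbb R^{3d}$, so $w$ is constant.

Differentiating $w$ in $x_3$, we find
$$\nabla v(x_1)-\nabla v(x_2)=D^2v(x_3)(x_1-x_2).$$
Taking $x_2=x_3=0$ gives $\nabla v(x)=\Lambda x+\rho$, with $\Lambda=D^2v(0)$ and $\rho=\nabla v(0)$.

**Step 5.** *The density $m$ is Gaussian.*

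We return to $\mathbb R^d$, where the drift of $L$ is now $\Gamma x-G\rho$. The continuous function $\hat m(\xi)=\int e^{\mathrm i\xi\cdot x}dm$ satisfies
$$\Gamma^T\xi\cdot\nabla\hat m=\big(|\xi|_\nu^2+\mathrm i\,\xi\cdot G\rho\big)\hat m$$
in the sense of distributions. Integrating along the characteristics $\xi_t=e^{t\Gamma^T}\xi$ gives
$$\hat m(\xi)=\hat m(\xi_t)\exp\Big(-\int_0^t\big(|\xi_s|_\nu^2+\mathrm i\,\xi_s\cdot G\rho\big)ds\Big).\tag{12}$$
Since $|\hat m|\le1$ and $\hat m\ne0$ near the origin, $\int_0^\infty|\xi_s|_\nu^2ds$ is finite for small $\xi$, hence for all $\xi$.

Controllability of $(\Gamma,\sigma)$ gives $|\xi_t|^2\le C\int_t^{t+1}|\xi_s|_\nu^2ds$, which tends to zero. Thus $\Gamma$ is stable. Letting $t\to\infty$ in (12), we obtain $m=\mathcal N(\Gamma^{-1}G\rho,V)$. $\diamond$

*Proof of Theorem 1.* Put $q^i[\mu]=\sum_{j\ne i}Q^i_{ij}\mu^j-r^i$. Under (E1), equation (4) shows that the change of variables $\rho^i=p^i-\Lambda^i\mu^i$ transforms $\dot z=\mathcal Hz+\mathbf c$ into
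$$\dot\mu^i=\Gamma^i\mu^i-G^i\rho^i,\qquad\dot\rho^i=-(\Gamma^i)^T\rho^i-2q^i[\mu],\qquad i=1,\dots,N.\tag{13}$$
So the solutions of $\mathcal Hz+\mathbf c=0$ correspond to the rest points of (13).

Consider a solution of (6) satisfying (F). Proposition 3.1 applies to each player. Thus $\nabla v^i=\Lambda^ix+\rho^i$ with $A^i-G^i\Lambda^i$ stable, and $m^i=\mathcal N(\mu^i,V^i)$ with $\Gamma^i\mu^i=G^i\rho^i$. In particular,
$$f^i(x)=|x|^2_{Q^i_{ii}}+2q^i[\mu]\cdot x+f^i(0).$$
The quadratic terms of the HJB equation give (4), so (E1) holds. The linear terms give $(\Gamma^i)^T\rho^i+2q^i[\mu]=0$. Hence $(\mu,\rho)$ is a rest point of (13), and (E2) holds. Evaluating the HJB equation at $x=\mu^i$ and using $A^i\mu^i=G^ip^i$ gives the value of $\lambda^i$ in (7).

Conversely, assume (E) and take a rest point of (13). The same identities show that (7) solves the HJB equations. The density $m^i$ is invariant for the linear diffusion with drift $\Gamma^i(x-\mu^i)$, so it solves the KFP equation, and (F) is clear. Finally, the solution determines $z$, because $\mu^i$ is the mean of $m^i$ and $p^i=\nabla v^i(\mu^i)$. $\diamond$

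**Remark 3.1.** Suppose that $B^i=\mathrm I_d$ for all $i$. In the equation $\mathcal Hz=\mathrm i\omega z$ one can eliminate $p^i=R^i(A^i-\mathrm i\omega)\mu^i$. Thus $\mathrm i\omega$ is an eigenvalue of $\mathcal H$ if and only if $\det\mathcal B(\omega)=0$, and the same relation holds between $\mathcal H^i$ and $\mathcal B_{ii}$. The matrix $\mathcal B_{ii}(\omega)$ is Hermitian, and positive definite for large $|\omega|$. So (E1) says that it is positive definite for every $\omega$, which is automatic if $Q^i_{ii}>0$. Likewise, $\mathcal Hz+\mathbf c=0$ reduces to $\mathcal B(0)\mu=r$, the linear system of [2]. This gives the conditions stated in the Introduction.

## 4. Nash equilibria

Assume (E1). To a deterministic, locally absolutely continuous path $z(t)=(\mu(t),p(t))$ we associate the feedbacks
$$a_z^i(t,x)=(R^i)^{-1}(B^i)^T\big[\Lambda^i(x-\mu^i(t))+p^i(t)\big].$$

**Theorem 2.** *Assume* (H) *and fix any initial positions. The game has a Nash equilibrium if and only if* (E) *holds. In that case:*

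(i) *A regular admissible profile is a Nash equilibrium if and only if there is a tame path $z$ such that $\dot z-\mathcal Hz-\mathbf c$ and all the processes $\alpha^i_t-a^i_z(t,X^i_t)$ are negligible.*

(ii) *For every bounded solution of $\dot z=\mathcal Hz+\mathbf c$ on $[0,\infty)$, the feedbacks $a_z^i$ form a regular equilibrium. In particular, each solution* (7) *gives the equilibrium $(R^i)^{-1}(B^i)^T\nabla v^i$, with costs $J^i=\lambda^i$.*

(iii) *All regular equilibria have the same states and controls up to negligible processes if and only if $\mathcal H$ is hyperbolic.*

*Proof.* Step 1 describes best replies. Steps 2 and 3 prove (i)–(iii), and hence the sufficiency of (E). Steps 4 and 5 prove its necessity. When a player $i$ is fixed we omit his index and write $Q=Q^i_{ii}$.

**Step 1.** Assume (E1). For an admissible profile put $\xi^j(t)=\mathbb EX^j_t$ and
$$\rho^i(t)=2\int_t^\infty e^{(s-t)(\Gamma^i)^T}q^i[\xi(s)]\,ds,\qquad e^i_t=\alpha^i_t-(R^i)^{-1}(B^i)^T\big(\Lambda^iX^i_t+\rho^i(t)\big).$$
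The function $\rho^i$ does not depend on $\alpha^i$. By Lemma 2.1 it is tame, has a time average, and satisfies $|\rho^i(T)|^2=o(T)$. Moreover,
$$\dot\xi^i=\Gamma^i\xi^i-G^i\rho^i-B^i\,\mathbb Ee^i,\qquad\dot\rho^i=-(\Gamma^i)^T\rho^i-2q^i[\xi].\tag{14}$$
The states of different players are independent, so
$$\mathbb EF^i(X_t)=\mathbb E|X^i_t|_Q^2+2q^i[\xi(t)]\cdot\xi^i(t)+g(t),\tag{15}$$
where $g$ does not depend on $\alpha^i$.

Apply Itô's formula to $Y_t=\frac12|X^i_t|_\Lambda^2+\rho(t)\cdot X^i_t$ and complete the square, using (4) and (14). This yields
$$J^i_T=\mathcal I_T+\mathcal D_T-\frac1T\,\mathbb E(Y_T-Y_0),$$
where
$$\mathcal I_T=\frac1T\int_0^T\Big(g+\operatorname{tr}(\nu\Lambda)-\tfrac12|\rho|_G^2\Big)dt,\qquad\mathcal D_T=\frac1{2T}\,\mathbb E\int_0^T|e_t|_R^2\,dt.$$
The term $\mathcal I_T$ is bounded and does not depend on $\alpha^i$. By Lemma 2.1(iii), the boundary term tends to zero along every sequence on which $J^i_T$ is bounded above. Hence $J^i\ge\liminf\mathcal I_T$, with equality if $e$ is negligible.

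The feedback defined by $e=0$ is admissible by Lemma 2.1(i). So the minimal cost is $\liminf\mathcal I_T$, and we have shown the following.

- If $e^i$ is negligible, then $\alpha^i$ is a best reply.
- If $\alpha^i$ is a best reply, then $\mathcal D_{T_n}\to0$ along every sequence $T_n\to\infty$ with $J^i_{T_n}\to J^i$.

**Step 2.** In a regular equilibrium all the $e^i$ are negligible, by Step 1. Comparing (14) with (13), we see that the path $\mu^i=\xi^i$, $p^i=\Lambda^i\xi^i+\rho^i$ has the properties stated in (i).

Conversely, suppose that $z$ has those properties. Then $y=\xi^i-\mu^i$ is tame and $\dot y-\Gamma^iy$ is negligible, so $y$ is negligible by Lemma 2.1(ii). Next, $\tilde y=p^i-\Lambda^i\mu^i-\rho^i$ is tame and $\dot{\tilde y}+(\Gamma^i)^T\tilde y$ is negligible, so $\tilde y$ is negligible too. Hence every $e^i$ is negligible and the profile is an equilibrium. This proves (i).

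A bounded solution of $\dot z=\mathcal Hz+\mathbf c$ is a trigonometric polynomial plus exponentially decaying terms. Under the feedback $a^i_z$, the process $X^i-\mu^i$ is a stable Ornstein–Uhlenbeck process. The profile is therefore admissible and regular, and it is an equilibrium by (i). If $z$ is constant, then
$$\mathcal I_T\to f^i(0)+\operatorname{tr}(\nu\Lambda)-\tfrac12|\nabla v^i(0)|_G^2=\lambda^i,$$
by the HJB equation at $x=0$. This proves (ii).

**Step 3.** Let $\mathcal Hz_*+\mathbf c=0$, and let $X_*$ be the state under the feedbacks $a^i_{z_*}$. Suppose that $\mathcal H$ is hyperbolic. For any regular equilibrium, Lemma 2.1(ii) shows that the path in (i) differs negligibly from $z_*$. The same lemma with $M=\Gamma^i$ shows that $X^i-X^i_*$ is negligible. So is the difference of the controls.

Suppose instead that $\mathcal H\zeta=\mathrm i\omega\zeta$ with $\zeta\ne0$, where $\zeta$ is chosen real if $\omega=0$. The first component of $\zeta$ is nonzero. Otherwise its second component $p$ would satisfy $\mathbf Gp=0$ and $\mathbf A^Tp=-\mathrm i\omega p$, contradicting stabilizability. By (ii), the path $z_*+\operatorname{Re}(e^{\mathrm i\omega t}\zeta)$ gives a regular equilibrium, and its state differs from $X_*$ by a process that is not negligible. This proves (iii).

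**Step 4.** Now assume only (H), and suppose that a Nash equilibrium exists. Fix $i$ and $T_n\to\infty$ with $J^i_{T_n}\to J^i$. Put $\tilde X=X^i-\mathbb EX^i$ and $\tilde\alpha=\alpha^i-\mathbb E\alpha^i$. By Lemma 2.1(iii), along a subsequence,
$$\frac1{T_n}\int_0^{T_n}\mathbb E\begin{pmatrix}\tilde X\\\tilde\alpha\end{pmatrix}\begin{pmatrix}\tilde X\\\tilde\alpha\end{pmatrix}^Tdt\longrightarrow\begin{pmatrix}S_{11}&S_{21}^T\\S_{21}&S_{22}\end{pmatrix}\ge0.$$
Positivity gives a matrix $K$ with $S_{21}=KS_{11}$ and $S_{22}\ge KS_{11}K^T$. Itô's formula for $\tilde X\tilde X^T$ and Lemma 2.1(iii) show that $S_{11}$ solves (5) with $\Gamma=A-BK$. By Proposition 2.1(ii), $A-BK$ is stable and $S_{11}>0$.

For any $K'$ with $A-BK'$ stable, let $V_{K'}$ be the corresponding solution of (5), and set
$$j(K')=\operatorname{tr}\big[(Q+\tfrac12K'^TRK')V_{K'}\big].$$
By (15), $J^i_T$ is the sum of two terms. One depends on $\alpha^i$ only through $\mathbb E\alpha^i$. The other is
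$$\frac1T\,\mathbb E\int_0^T\big(|\tilde X|_Q^2+\tfrac12|\tilde\alpha|_R^2\big)dt,$$
whose limit along $T_n$ is at least $j(K)$. The feedback $x\mapsto\mathbb E\alpha^i_t+K'(x-\xi^i(t))$ is admissible, leaves the first term unchanged, and makes the second converge to $j(K')$. By the Nash property, $K$ minimizes $j$ over the open set of stabilizing gains.

We now use the classical first-order condition for gains, as in [11]. Let $\Lambda$ solve
$$(A-BK)^T\Lambda+\Lambda(A-BK)+2Q+K^TRK=0.\tag{16}$$
Multiplying by $V_{K+D}$ and taking traces gives, for small $D$,
$$j(K+D)-j(K)=\operatorname{tr}\Big[\big(D^T(RK-B^T\Lambda)+\tfrac12D^TRD\big)V_{K+D}\Big].$$
Since $V_K>0$, minimality forces $RK=B^T\Lambda$. Then (16) becomes (4), and $\Lambda$ is stabilizing. This proves (E1).

**Step 5.** Since (E1) holds, Step 1 applies and gives $\mathcal D_{T_n}\to0$. Average the equations (14) of player $i$ over $[0,T_n]$ and let $n\to\infty$. The derivatives and the term $B^i\mathbb Ee^i$ contribute zero. The time averages of $\xi$ and $\rho$ exist as full limits, so they do not depend on the sequence chosen for each player. They therefore form a rest point of (13), which proves (E2). $\diamond$

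## 5. The large population limit

We consider the nearly identical players of [2], with the scaling in $N$ written explicitly. The matrices $A,B,\sigma,R$ are common to all players, independent of $N$, and satisfy (H). For fixed $H,\Delta\in\mathbb R^d$, the costs are
$$\begin{aligned}F^i={}&|x^i-H|^2_{Q_N}+\frac2{N-1}\sum_{j\ne i}(x^i-H)^TP_N(x^j-\Delta)+\frac1{N-1}\sum_{j\ne i}|x^j-\Delta|^2_{C^i_N}\\&+\frac1{(N-1)^2}\sum_{j,k\ne i,\ j\ne k}(x^j-\Delta)^TD^i_N(x^k-\Delta),\end{aligned}$$
with $Q_N,C^i_N,D^i_N$ symmetric. We suppose that
$$\delta_N=|Q_N-\hat Q|+|P_N-\hat P|+\max_i\big(|C^i_N-\hat C|+|D^i_N-\hat D|\big)\to0.$$
The mean-field system is a single copy of (6), with right side
$$\hat f[m](x)=|x-H|^2_{\hat Q}+2(x-H)^T\hat P(\bar m-\Delta)+\int|\xi-\Delta|^2_{\hat C}\,dm(\xi)+|\bar m-\Delta|^2_{\hat D},$$
where $\bar m$ is the mean of $m$. Put
$$\mathcal H[M]=\begin{pmatrix}A&-G\\-2M&-A^T\end{pmatrix},\qquad\hat{\mathbf c}=\begin{pmatrix}0\\2(\hat QH+\hat P\Delta)\end{pmatrix}.$$

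**(E$_\infty$)** $(A,B)$ is stabilizable, $\mathcal H[\hat Q]$ is hyperbolic, and $\hat{\mathbf c}\in\operatorname{Im}\mathcal H[\hat Q+\hat P]$.

**(U$_\infty$)** $\mathcal H[\hat Q+\hat P]$ is invertible.

In the next theorem, solutions are understood to satisfy (F). This is no restriction if $\operatorname{Im}B=\operatorname{Im}\sigma$.

**Theorem 3.** (i) *The mean-field system has a solution if and only if* (E$_\infty$) *holds. Its solutions are then exactly*
$$v=\tfrac12|x-\mu|_\Lambda^2+p\cdot x,\qquad m=\mathcal N(\mu,V),\qquad\lambda=\hat f[m](\mu)+\operatorname{tr}(\nu\Lambda)+\tfrac12|p|_G^2.$$
*Here $\Lambda$ is the stabilizing solution of* (4) *with $Q=\hat Q$, $V$ is the corresponding solution of* (5), *and $z=(\mu,p)$ solves $\mathcal H[\hat Q+\hat P]z+\hat{\mathbf c}=0$. The solution is unique if and only if* (U$_\infty$) *holds.*

(ii) *Under* (E$_\infty$) *and* (U$_\infty$), *the $N$-person system has exactly one solution for all large $N$. Its coefficients $\Lambda_N,V_N,z_N$ are the same for all players, and*
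$$|\Lambda_N-\Lambda|+|V_N-V|+|z_N-z|=O(\delta_N),\qquad\max_i|\lambda^i_N-\lambda|=O(\delta_N+1/N).$$

*Proof.* For (i), apply Proposition 3.1 with $f=\hat f[m]$. Then compare coefficients as in the proof of Theorem 1, with $\hat P(\mu-\Delta)-\hat QH$ in place of $q^i[\mu]$.

For (ii), $\mathcal H^i=\mathcal H[Q_N]$ is hyperbolic for large $N$, so (E1) holds. Split $\mathbb R^N$ into the constant vectors and those with zero sum. This shows that $\mathcal H$ is similar to the direct sum of $\mathcal H[Q_N+P_N]$ and $N-1$ copies of $\mathcal H[Q_N-P_N/(N-1)]$. These matrices converge to the invertible matrices $\mathcal H[\hat Q+\hat P]$ and $\mathcal H[\hat Q]$. Hence (E) and (U) hold for large $N$, and Theorem 1 gives a unique solution.

The vectors $r^i=Q_NH+P_N\Delta$ do not depend on $i$, so every player has
$$z_N=-\mathcal H[Q_N+P_N]^{-1}\begin{pmatrix}0\\2(Q_NH+P_N\Delta)\end{pmatrix}=z+O(\delta_N).$$
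The derivative of (4) with respect to $\Lambda$ is the Lyapunov operator of a stable matrix, which is invertible. By the implicit function theorem, $\Lambda$ and then $V$ depend smoothly on $Q$ near $\hat Q$. This proves the first estimate.

Finally, $f^i$ is obtained from $\hat f[m_N]$ by replacing $\hat Q,\hat P,\hat C,\hat D$ with $Q_N,P_N,C^i_N,\frac{N-2}{N-1}D^i_N$. The second estimate now follows from (7). $\diamond$

## 6. Examples

### 6.1 A rotating drift

The existence condition of [2] requires the positive definite solution $Y$ of $Y\nu R\nu Y=A^TRA+2Q^i_{ii}$ to satisfy the Sylvester equation
$$Y\nu R-R\nu Y=RA-A^TR.$$
Take $d=2$ and, for all players,
$$B=R=\nu=\mathrm I_2,\qquad A=\begin{pmatrix}a&1\\-1&a\end{pmatrix},\qquad F^i=\beta|x^i|^2.$$
The Sylvester equation reads $A=A^T$, so it fails. Nevertheless, for $a=0$ and $\beta=1/2$, direct substitution shows that $v^i=|x|^2/2$, $m^i=\mathcal N(0,\mathrm I_2)$, $\lambda^i=2$ solve (6).

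The discrepancy arises in Step 1 of the proof of [2, Theorem 1]. A matrix is set equal to zero there because its quadratic form vanishes, which only forces its symmetric part to vanish. This replaces (5) by the stronger relation $\Gamma V=-\nu$, which expresses reversibility of the equilibrium diffusion. The solutions constructed in [2] are thus the reversible ones.

For general $a$ and $\beta$, the eigenvalues of $\mathcal B_{ii}(\omega)$ are $\beta+\frac12\big(a^2+(\omega\pm1)^2\big)$. So solutions and equilibria exist exactly when $\beta>-a^2/2$. Positivity at $\omega=0$ alone would give the wrong threshold $-(a^2+1)/2$.

### 6.2 One solution and infinitely many equilibria

Let $N=2$, $d=1$, $A=0$, $B=R=\nu=1$, and $F^i=(x^i-3x^j)^2$ for $j\ne i$. Then
$$\det\mathcal B(\omega)=(1+\omega^2/2)^2-9,$$
which vanishes at $\omega=\pm2$ but not at $0$. So (6) has exactly one solution. By Theorem 2, however, the feedbacks
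$$\alpha^i_t=\sqrt2\,(X^i_t-a\cos2t)+2a\sin2t,\qquad i=1,2,$$
form a Nash equilibrium for every $a\in\mathbb R$, with costs $\lambda^i+3a^2$. These strategies are also ergodic in the sense of [2].

### 6.3 The finite energy condition

Let $B$ and $\sigma$ be any matrices with $\operatorname{Im}B\subsetneq\operatorname{Im}\sigma$. Choose $\ell_1$ with $B^T\ell_1=0$ and $s\in\operatorname{Im}\sigma$ such that $\ell_1\cdot s\ne0$. Complete $\ell_1$ to a basis with $\ell_k\cdot s\ne0$ for all $k$, and define $A$ by $A^T\ell_k=-k\ell_k$. Then $A$ is stable and $(A,\sigma)$ is controllable. With $F^i=|x^i|^2$, conditions (H) and (E) hold. Let $(v,m,\lambda)$ be given by (7).

For $\beta\ne0$, let $g$ solve
$$|\ell_1|_\nu^2\,g''(t)-t\,g'(t)=\beta.$$
This function is not a polynomial. Since $G\ell_1=0$, the triple $\big(v+g(\ell_1\cdot x),\,m,\,\lambda+\beta\big)$ also solves (6). Thus, under (H), the equality $\operatorname{Im}B=\operatorname{Im}\sigma$ is exactly the condition on $B$ and $\sigma$ under which all solutions are quadratic-Gaussian for all drifts and costs.

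In this example $(A,B)$ is not controllable. We do not know whether (F) can be omitted for every controllable pair $(A,B)$.
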